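\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\DCG}{DCG}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Yes}{Yes}
\DeclareMathOperator{\No}{No}
\DeclareMathOperator{\gap}{gap}

\title{Tight Running Time Bounds for Approximating\\ Diversified Search Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast the discounted cumulative gain can be approximated in diversified search ranking, where $n$ documents are to be ordered and each of $m$ topics $S$ asks for $k_S$ of its documents. The best previous polynomial-time approximation scheme (PTAS), due to Abboud, Cohen-Addad, Lee and Manurangsi, is randomized and takes time $n^{2^{O(\log(1/\eps)/\eps)}} m^{O(1)}$.
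\begin{enumerate}
\item We give a \emph{deterministic} PTAS with running time $n^{3.84^{1/\eps}}(nm)^{O(1)}$. This removes the $\log(1/\eps)$ factor and answers a question of Abboud et al. When all $k_S=1$, the running time is $n^{e^{1/\eps}}(nm)^{O(1)}$.
\item We show that the base $e$ is exactly optimal for $k_S=1$, unless 3SAT can be solved in time $2^{N^{1-\Omega(1)}}$. An exponent of $2^{o(1/\eps)}$ would even put NP in subexponential time. The previous lower bound relied on Gap-ETH, which has since been reported false.
\item Under the same assumption on 3SAT, general requirements $k_S$ are strictly harder: their optimal base is larger than $e$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A query sent to a search engine often has several plausible meanings, and a good ranking should serve each of them early. Bansal, Jain, Kazeykina and Naor~\cite{BJKN10} turned this goal into an optimization problem. The problem has an approximation scheme, but the degree of the polynomial running time grows doubly exponentially with the accuracy. This paper is about the true rate of that growth.

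\subsection{Diversified Search Ranking}

The input is a collection $\cS$ of $m$ subsets of $[n]$, with a requirement $1\le k_S\le |S|$ for each $S\in\cS$. A ranking is a permutation $\pi$ of $[n]$. It \emph{covers} $S$ at time $t_\pi(S):=\min\{t : |S\cap\pi([t])|\ge k_S\}$. We wish to maximize the \emph{discounted cumulative gain}
\[
\DCG(\pi):=\sum_{S\in\cS} f(t_\pi(S)),\qquad f(t):=\frac1{\ln(t+1)}.
\]
The base of the logarithm does not affect approximation ratios.

Bansal et al.~\cite{BJKN10} found a PTAS for the case $k_S=1$, with running time $n^{2^{O(\log(1/\eps)/\eps)}}m^{O(1)}$, and a quasipolynomial-time scheme in general. Abboud, Cohen-Addad, Lee and Manurangsi~\cite{ACLM22} obtained the former running time for all requirements, using randomness. They also ruled out time $g(\eps)(nm)^{2^{o(1/\eps)}}$ under Gap-ETH. This left a factor $\log(1/\eps)$ in the second exponent, and they asked whether randomness can be avoided. We remove both.

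\begin{theorem}\label{thm:ptas}
Maximizing DCG has a deterministic PTAS with running time $n^{3.84^{1/\eps}}(nm)^{O(1)}$. If $k_S=1$ for all $S\in\cS$, the running time can be reduced to $n^{e^{1/\eps}}(nm)^{O(1)}$.
\end{theorem}

\subsection{Running Time Lower Bounds}

In October 2026 the Exponential Time Hypothesis was reported to be false~\cite{Ope26}, which would make the lower bound of~\cite{ACLM22} vacuous. The reported algorithms do not save a fixed power in the exponent (see~\cite{KPSXZ26}). We therefore use \emph{Almost ETH}: for no constant $\delta>0$ can 3SAT with $N$ variables and $O(N)$ clauses be solved in time $O(2^{N^{1-\delta}})$. We take this formulation from~\cite{KM26}, where it is attributed to Manurangsi. It suffices to show that the base $e$ in Theorem~\ref{thm:ptas} is optimal.

\begin{theorem}\label{thm:lb-unit}
The following hold even for instances with $k_S=1$ for all $S\in\cS$.
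\begin{enumerate}
\item[(a)] Assuming Almost ETH, for no constant $\beta<e$ does maximizing DCG have a PTAS with running time $2^{2^{O(1/\eps)}}(nm)^{O(\beta^{1/\eps})}$.
\item[(b)] There is no PTAS with running time $(nm)^{2^{o(1/\eps)}}$, unless $\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{N^\delta})$.
\end{enumerate}
\end{theorem}

Thus the optimal exponent of $n$ is $2^{\Theta(1/\eps)}$ in general, and $e^{(1\pm o(1))/\eps}$ for $k_S=1$. One would now expect the base $e$ to be achievable for all requirements, just as it is open whether generalized min-sum set cover is any harder to approximate than its case $k_S=1$~\cite{BBFT21,BZ26}. For DCG this expectation fails.

\begin{theorem}\label{thm:lb-general}
There is an absolute constant $\beta_0>e$ such that, assuming Almost ETH, maximizing DCG with general requirements has no PTAS with running time $2^{2^{O(1/\eps)}}(nm)^{O(\beta_0^{1/\eps})}$.
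\end{theorem}

We do not determine the optimal base for general requirements, and our $\beta_0$ exceeds $e$ only by a tiny amount. Note also that our lower bounds allow a doubly exponential factor in $1/\eps$ in front of the running time, whereas~\cite{ACLM22} allows an arbitrary function of $\eps$.

\section{Preliminaries}

We write $x_+:=\max\{x,0\}$. The collection $\cS$ may contain repeated sets. A PTAS receives $\eps$ as part of its input and returns a ranking of value at least $(1-\eps)\OPT$.

\subsection{Concentration Inequalities}

\begin{lemma}[{\cite[Theorem 4]{Hoe56}}]\label{lem:hoeffding}
Let $X$ be a sum of $\ell$ independent Bernoulli variables, and let $j\le \E X-1$ be a nonnegative integer. Then $\Pr[X\le j]\le\Pr[\mathrm{Bin}(\ell,\E X/\ell)\le j]$.
\end{lemma}

Adding summands equal to zero and letting $\ell\to\infty$ gives $\Pr[X\le j]\le \Pr[\Poi(\E X)\le j]$. We deduce a tail bound of the kind used in~\cite{BBFT21,BZ26}.

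\begin{lemma}\label{lem:tail}
Let $P(x):=1$ for $x<1$ and $P(x):=\max\{e^{-x},\frac12e^{-4(x-1)/3}\}$ for $x\ge1$. If $k$ is a positive integer and $X$ is a sum of independent Bernoulli variables with $\E X\ge kx$, then $\Pr[X<k]\le P(x)$. Moreover, $\int_0^\infty P=\frac{11}8+2e^{-4}<1.412$.
\end{lemma}

\begin{proof}
Let $x\ge1$. By the above, $\Pr[X<k]\le F_k(x):=\Pr[\Poi(kx)<k]$. We have $F_1(x)=e^{-x}$, so suppose $k\ge2$. Write $p_j:=\Pr[\Poi(kx)=j]$ and let $0\le i<k$. At $x=1$,
\[
p_{k+i}/p_{k-1-i}=k^{2i+1}/\big((k-i)\cdots(k+i)\big)\ge1,
\]
so $F_k(1)\le\frac12$. For $x\ge1$ we have $p_{k-1-i}\le\frac{k-i}{k}p_{k-1}$, and summing over $i$ gives $F_k\le\frac{k+1}2p_{k-1}$. Hence $F_k'=-kp_{k-1}\le-\frac43F_k$, and $F_k(x)\le\frac12e^{-4(x-1)/3}$.

The two terms defining $P$ cross at $x=4-3\ln2$, where both equal $8e^{-4}$. The integral is therefore $1+\frac34(\frac12-8e^{-4})+8e^{-4}$.
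\end{proof}

\subsection{Label Cover}

A \emph{Label Cover} instance is a bipartite multigraph $(A,B,E)$ with alphabets $\Sigma_A,\Sigma_B$ and a map $\pi_y:\Sigma_A\to\Sigma_B$ for each edge $y$. A labeling of the vertices satisfies $y=(a,b)$ if $\pi_y$ maps the label of $a$ to the label of $b$. The \emph{value} is the largest fraction of edges satisfied by one labeling.

\begin{theorem}[\cite{MR10,BMV24}]\label{thm:pcp}
For every constant $\nu>0$ there is a polynomial-time reduction from 3SAT formulas of size $N$ to Label Cover instances of size $N^{1+o(1)}$ with alphabets of constant size. The value is $1$ if the formula is satisfiable, and at most $\nu$ otherwise.
\end{theorem}

\section{Polynomial-time Approximation Scheme}

As in~\cite{BJKN10,ACLM22}, we try all choices for the first $u$ positions and round a linear program (LP) for the others. The rounding of~\cite{ACLM22} oversamples time $t$ by a factor of order $\log t$, and so loses a fraction of order $\log\log u/\log u$. We use instead the kernel rounding that Bansal, Batra, Farhadi and Tetali~\cite{BBFT21} developed for min-sum objectives. Our part is an analysis showing that it loses only a constant, in expectation, in the \emph{logarithm} of each cover time. For $k_S=1$, the resulting base $e$ is the limit as $p\to0$ of the ratio $(p+1)^{1+1/p}$ that they prove for $\ell_p$ norms with $p\ge1$.

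\subsection{Improved LP Rounding}

Suppose the first $u<n$ positions are fixed, and let $V$ be the set of other elements. Discard the sets that are already covered. From each remaining set remove the elements already placed, and lower $k_S$ accordingly.

\begin{lemma}\label{lem:rounding}
In deterministic time $(nm)^{O(1)}$ one can complete the ranking so that the remaining sets contribute at least
\[
\Big(1+\frac{c+O(u^{-1/4})}{\ln u}\Big)^{-1}
\]
times as much as in the best completion. Here $c=1$ if all $k_S=1$, and $c=1+\ln1.412$ otherwise.
\end{lemma}

Computing $f$ with relative error $1/n^2$ is absorbed by the error term, so we treat its values as exact.

\paragraph{LP Formulation.}
We use the knapsack-cover relaxation of~\cite{BGK10,BJKN10} in compact form. Let $(x_{v,t})$, for $v\in V$ and $u<t\le n$, be a doubly stochastic matrix, and put $X_v(t):=\sum_{t'\le t}x_{v,t'}$.
\begin{align*}
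\text{Maximize}\quad&\sum_S \LP_S,\quad\text{where }\LP_S:=\sum_{t=u+1}^n\big(y_S(t)-y_S(t-1)\big)f(t),\\
\text{subject to}\quad&0=y_S(u)\le y_S(u+1)\le\dots\le y_S(n)=1&&\forall S,\\
&\sum_{v\in S}\min\{X_v(t),y_S(t)\}\ge k_S\,y_S(t)&&\forall S,t.
\end{align*}
With one auxiliary variable for each minimum, this is an LP of polynomial size. Every completion gives a feasible solution of the same value. Fix an optimal solution, and extend $X_v$ and $y_S$ to real $t\ge u$ by evaluating them at $\min\{n,\lfloor t\rfloor\}$. Then $\sum_vX_v(t)\le t$, and
\begin{equation}\label{eq:kc}
\sum_{v\in S\setminus A}X_v(t)\ge(k_S-|A|)\,y_S(t)\qquad\text{for all }A\subseteq S.
\end{equation}

\paragraph{Rounding Algorithm.}
Let $\kappa:=1$ if all $k_S=1$, and $\kappa:=1.412$ otherwise. Let $\delta:=1/\lceil u^{1/4}\rceil$ and $t_i:=u(1+\delta)^i$.
\begin{enumerate}
\item For $i\ge1$, set $p_{v,i}:=\min\{1,\kappa\delta\sum_{j=1}^iX_v(t_j)\}$.
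\item Independently for each $v\in V$, draw a \emph{round} $\rho_v\ge1$ with $\Pr[\rho_v\le i]=p_{v,i}$.
\item Append the elements in order of their rounds, breaking ties arbitrarily.
\end{enumerate}
Since $X_v(t)=1$ for $t\ge n$, there are $O(\delta^{-1}\log n)$ rounds. Let $n_i:=u+|\{v:\rho_v\le i\}|$, and let $\rho_S$ be the round in which $S$ becomes covered. Then $t_\pi(S)\le n_{\rho_S}$.

\paragraph{Analysis.}
We first bound the length of all rounds at once.

\begin{lemma}\label{lem:stretch}
Let $\Gamma:=\max\{1,\max_i(n_i+1)/t_i\}$. Then $\E\ln\Gamma\le\ln\kappa+O(u^{-1/4})$.
\end{lemma}

\begin{proof}
We have $\E n_i\le u+\kappa\delta\sum_{j=1}^it_j=u+\kappa(1+\delta)(t_i-u)\le\kappa(1+\delta)t_i$. By independence, $\mathrm{Var}(n_i)\le\E n_i\le4t_i$. Therefore
\[
\E\Gamma\le\kappa(1+\delta)+\frac1u+\sum_i\frac{\E|n_i-\E n_i|}{t_i}\le\kappa(1+\delta)+\frac1u+\sum_i\frac2{\sqrt{t_i}}=\kappa+O(u^{-1/4}).
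\]
Jensen's inequality finishes the proof.
\end{proof}

Fix a set $S$, write $\rho:=\rho_S$, and let $Y_i:=\delta\sum_{j=1}^iy_S(t_j)$.

\begin{lemma}\label{lem:delay}
$\E Y_{\rho-1}\le1$.
\end{lemma}

\begin{proof}
Fix $i$ and let $A:=\{v\in S:p_{v,i}=1\}$. If $|A|\ge k_S$, then $\rho\le i$. Otherwise put $k:=k_S-|A|$. Summing~\eqref{eq:kc} over $t_1,\dots,t_i$ gives $\sum_{v\in S\setminus A}p_{v,i}\ge k\kappa Y_i$. In both cases Lemma~\ref{lem:tail} yields $\Pr[\rho>i]\le P(\kappa Y_i)$. As $P$ is non-increasing,
\[
\E Y_{\rho-1}=\sum_{i\ge1}(Y_i-Y_{i-1})\Pr[\rho>i]\le\int_0^\infty P(\kappa x)\,dx.
\]
This is at most $1$ for $\kappa=1.412$. If $k_S=1$, we may use $e^{-x}$ in place of $P(x)$, and then $\kappa=1$ suffices.
\end{proof}

\begin{lemma}\label{lem:per-set}
$\displaystyle \E f(n_\rho)\ge\LP_S\cdot\Big(1+\frac{1+\ln\kappa+O(u^{-1/4})}{\ln u}\Big)^{-1}$.
\end{lemma}

\begin{proof}
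Let $t^*$ be independent of the rounding, with $\Pr[t^*\le t]=y_S(t)$. Thus $\LP_S=\E f(t^*)$. Let $\tau\ge1$ be the least $j$ with $t_j\ge t^*$. For every $i\ge1$,
\begin{equation}\label{eq:tau}
\delta\,\E(i-\tau)_+=\delta\sum_{j=1}^{i-1}\Pr[\tau\le j]=Y_{i-1}.
\end{equation}
Put $Z:=\ln(n_\rho+1)$. Since $Z\le\ln\Gamma+\ln t_\rho$ and $t^*>t_{\tau-1}$, we have
\[
Z-\ln(t^*+1)\le\ln\Gamma+\delta+\delta(\rho-\tau)_+.
\]
The right side is nonnegative and $\ln(t^*+1)\ge\ln u$. Dividing, we get
\[
Z\,f(t^*)\le1+\frac{\ln\Gamma+\delta+\delta(\rho-\tau)_+}{\ln u}.
\]
Take expectations. The left side becomes $\E Z\cdot\LP_S$. By~\eqref{eq:tau} and Lemmas~\ref{lem:stretch} and~\ref{lem:delay}, the numerator on the right has expectation at most $1+\ln\kappa+O(u^{-1/4})$. Finally, $\E f(n_\rho)=\E[1/Z]\ge1/\E Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
The remaining sets contribute at least $\Phi:=\sum_Sf(n_{\rho_S})$, and Lemma~\ref{lem:per-set} gives the required bound for $\E\Phi$. We fix the rounds $\rho_v$ one at a time, never decreasing the conditional expectation of $\Phi$.

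To compute this expectation, consider for each $S$ and $i$ the triple
\[
\big(|\{v\in S:\rho_v<i\}|,\ |\{v\in S:\rho_v\le i\}|,\ n_i-u\big).
\]
It determines both $n_i$ and whether $\rho_S=i$. After any rounds have been fixed, it is still a sum of independent vectors in $\{0,1\}^3$. Dynamic programming therefore finds its distribution in polynomial time.
\end{proof}

\subsection{From LP Rounding to PTAS}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We may assume that $\eps$ is below a suitable absolute constant. Let $\beta:=e$ if all $k_S=1$, and $\beta:=3.84>1.412\,e$ otherwise. Then $c\le\ln\beta$ in Lemma~\ref{lem:rounding}. Set $u:=\lceil\beta^{1/\eps}\rceil$. If $n\le u$, try all rankings. Otherwise apply Lemma~\ref{lem:rounding} to each of the at most $n^u$ prefixes of length $u$, and output the best ranking found.

For the prefix of an optimal ranking, the sets covered inside the prefix lose nothing. The others keep a fraction $(1+\eps+O(\eps u^{-1/4}))^{-1}$ of their optimal contribution. This is at least $1-\eps$ because $u^{-1/4}=o(\eps)$.
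\end{proof}

\section{Running Time Lower Bounds}

If a ranking is slower than the optimum by a factor $e^c$ in geometric mean, at positions of order $Q$, then it loses about a fraction $c/\ln Q$ of the DCG. We reduce the task of forcing a large $c$ to a one-dimensional problem, and then solve that problem in two ways.

The reduction builds on Feige's partition gadget~\cite{Fei98} and on its analysis for concave objectives (see~\cite{BFF20}). Spreading the weight over many scales follows Feige, Lov\'asz and Tetali~\cite{FLT04}. Merging Label Cover vertices into groups is as in~\cite{CGKLL19}, and near-linear PCPs are combined with Feige's gadget under Almost ETH in~\cite{KM26}.

\subsection{A General Reduction}

A layout describes a planted ranking in continuous time. Anyone can find the elements that it places during \emph{public} intervals, while the \emph{hidden} ones encode a Label Cover solution. There are two kinds of topics. A \emph{point topic} $s$ needs one hidden element, which the planted ranking supplies at time $s$. A \emph{bulk topic} $\theta$ needs many, and the planted ranking supplies them together at a uniformly random moment within its first $\theta$ units of hidden time.

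\begin{definition}
A \emph{layout} consists of the following.
\begin{itemize}
\item A rational $T>0$ and finitely many disjoint \emph{public} intervals $I_i\subseteq[0,T]$ with rational endpoints. The rest of $[0,T]$ is the \emph{hidden} set $\Omega$, and $h(t):=|\Omega\cap[0,t]|$. The \emph{prerequisite} of $s\in\Omega$ is the last public interval before $s$, if there is one.
\item A bounded density $w:\Omega\to\R_{\ge0}$ of point topics.
\item A bounded non-increasing density $\psi:(0,\infty)\to\R_{\ge0}$ of bulk topics, vanishing beyond $h(T)$.
\end{itemize}
The integrals of $w$ and $\psi$ over rational intervals must be computable to $d$ digits in time $d^{O(1)}$.
\end{definition}

Let $W:=\int w+\int\psi$ and $\Psi(x):=\int_0^x\psi$. Note that $\Psi$ is concave. The planted ranking covers, by time $t$, the weight
\[
\Yes(t):=\int_{\Omega\cap[0,t]}w(s)\,ds+\int_0^\infty\psi(\theta)\min\{1,h(t)/\theta\}\,d\theta.
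\]
A \emph{selection} is a measurable function $\phi:\Omega\to\R_{\ge0}$ together with a set $\cK$ of indices of public intervals. Its \emph{size} is $\int\phi+\sum_{i\in\cK}|I_i|$, and its \emph{value} is
\[
\int_{\Omega(\cK)}w(s)\big(1-e^{-\phi(s)}\big)\,ds+\Psi\Big(\int\phi\Big).
\]
Here $\Omega(\cK)$ consists of the points whose prerequisite, if any, has its index in $\cK$. Let $\No(t)$ be the supremum of the values of selections of size at most $t$. Define
\[
\gap:=\frac1W\int_0^T\big(\Yes(t)-\No(t)\big)\frac{dt}t.
\]
The integral converges, since $\Yes(t)=O(\sqrt t)$ and $\No(t)\le(\|w\|_\infty+\|\psi\|_\infty)t$.

\begin{lemma}\label{lem:reduction}
Fix a layout and constants $0<c<\gap$ and $0<\gamma<1$. Given a 3SAT formula of sufficiently large size $N$, one can compute in time $2^{N^{1-\gamma+o(1)}}$ a DCG instance and a number $\Theta>0$ such that:
\begin{itemize}
\item (YES) If the formula is satisfiable, then $\OPT\ge\Theta$.
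\item (NO) Otherwise, $\OPT<\big(1-\frac c{\gamma\ln N}\big)\Theta$.
\end{itemize}
If there are no public intervals and $\psi=0$, then all requirements are $1$.
\end{lemma}

The proof uses constants $t_0,R,\Lambda,\nu$, chosen in this order, with $t_0$ and $\nu$ small and the integers $R$ and $\Lambda$ large. Constants hidden by $O(\cdot)$ in the claims depend only on the layout, and $o(1)$ refers to $N\to\infty$.

\paragraph{Elements.}
Let $q:=\lfloor N^\gamma\rfloor$, and apply Theorem~\ref{thm:pcp} with soundness $\nu/2$. By taking disjoint copies and then deleting fewer than $q$ edges, we may assume that $N\le|E|\le N^{1+o(1)}$, that $q$ divides $|E|$, and that the value in the NO case is at most $\nu$. Give each $a\in A$ exactly $\deg(a)$ \emph{clones}. Split the $|E|$ clones into equal groups $V_1,\dots,V_q$.

Choose $R$ so that $T$ and all endpoints of public intervals are multiples of $1/R$. Cut $[0,T]$ into \emph{cells} of length $1/R$, and each cell into $R$ equal \emph{slots}. Number the hidden slots $1,\dots,r$ from left to right. Each public slot gets $q$ elements. Hidden slot $i$ gets an element $(i,g,\ell)$ for every $g\in[q]$ and every map $\ell:V_g\to\Sigma_A$. Thus $n\le2^{N^{1-\gamma+o(1)}}$. Let $Q:=qR^2$. Time $t$ will correspond to position $Qt$.

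\paragraph{Sets.}
We first describe a random set $S$ and its requirement.
\begin{enumerate}
\item Draw a \emph{test}. Pick $b\in B$ with probability proportional to its degree. Independently for each $i\in[r]$, pick a uniform edge $y_i=(a_i,b)$ at $b$ and a uniform clone $x_i$ of $a_i$. The element $(i,g,\ell)$ is \emph{active} if $x_i\in V_g$, and its \emph{color} is then $\pi_{y_i}(\ell(x_i))$. Each $x_i$ is uniform among all clones, so each hidden element is active with probability $1/q$.
\item Draw a point or bulk topic, with densities $w/W$ and $\psi/W$. For each color $\sigma\in\Sigma_B$, independently draw a \emph{pattern} $\omega_\sigma\subseteq[r]$ as follows.
\begin{itemize}
\item For a point topic $s$, the pattern is one uniform slot of the cell containing $s$. Put $k_S:=1$.
\item For a bulk topic $\theta$, put $k_S:=\lceil R\theta\rceil$. Split the first $Rk_S$ hidden slots into $R$ consecutive runs of $k_S$ slots. The pattern is one uniform run.
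\end{itemize}
\item Let $S$ consist of the active elements $(i,g,\ell)$ whose color $\sigma$ satisfies $i\in\omega_\sigma$. If the topic is a point with prerequisite $I$, add all $Q|I|$ elements of $I$ to $S$, and raise $k_S$ to $Q|I|+1$.
\end{enumerate}

\paragraph{Analysis.}
Suppose the topic is random, and consider the right endpoint $\tau$ of the last slot in one random pattern. Let $C^*(z):=\Pr[Q\tau\le z]$ and $\Theta_0:=\E f(Q\tau)$. These do not depend on the constraints of the Label Cover instance.

\begin{claim}\label{cl:yes}
In the YES case, some ranking has $\E f(t_\pi(S))\ge\Theta_0$. Moreover, $C^*(QT)=1$, and $W C^*(Qt)\ge\Yes(t)-O(\log R/R)$ for all $t\le T$.
\end{claim}

\begin{proof}
Take a satisfying labeling and give each clone the label of its vertex. Go through the slots from left to right. For a public slot, list its $q$ elements. For a hidden slot, list the $q$ elements that agree with the labeling. Put all other elements last. In any test, exactly one listed element of each hidden slot is active, and its color is the label $\sigma$ of $b$. So $S$ is covered by the end of the last slot of $\omega_\sigma$. This proves the first statement, and $C^*(QT)=1$ is clear.

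A point topic $s$ has $\tau\le s+1/R$. For a bulk topic $\theta$, the $l$-th run ends when $h$ reaches $lk_S/R^2\le\frac lR(\theta+\frac1R)$. Hence
\[
\Pr[\tau\le t\mid\theta]\ge\min\Big\{1,\frac{h(t)}{\theta+1/R}\Big\}-\frac1R\ge\min\Big\{1,\frac{h(t)}\theta\Big\}-\frac1{1+R\theta}-\frac1R.
\]
Integrating over the topics gives the last statement.
\end{proof}

From now on assume the NO case. Fix a ranking, and let $C(z)$ be the probability that its first $\lfloor z\rfloor$ elements cover $S$. Fix $t\le T$, and let $X$ be the set of the first $\lfloor Qt\rfloor$ elements. Call a test \emph{bad} if two active elements of $X$ from different slots have the same color.

\begin{claim}\label{cl:bad}
A test is bad with probability at most $\xi:=TR^2/\Lambda+r^2\Lambda^2\nu$.
\end{claim}

\begin{proof}
Call $(i,g)$ \emph{heavy} if $X$ has more than $\Lambda$ elements of the form $(i,g,\ell)$. There are at most $QT/\Lambda$ heavy pairs. So with probability at least $1-TR^2/\Lambda$, none of them has $x_i\in V_g$.

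For each slot $i$, choose $\Lambda$ labelings of all the clones such that every $(i,g,\ell)\in X$ with $(i,g)$ not heavy is a restriction of one of them. For slots $i\ne i'$ and any two labelings $\lambda,\lambda'$ of the clones,
\[
\Pr\big[\pi_{y_i}(\lambda(x_i))=\pi_{y_{i'}}(\lambda'(x_{i'}))\big]\le\nu.
\]
Indeed, label each $a\in A$ by applying $\lambda$ to a random clone of $a$. Label each $b\in B$ by $\pi_y(\lambda'(x))$, for a random edge $y$ at $b$ and a random clone $x$ of its other endpoint. The left side is the expected fraction of satisfied edges. A union bound finishes the proof.
\end{proof}

\begin{claim}\label{cl:no}
Uniformly for $t\le T$, we have $WC(Qt)\le\No(t+o(1))+O(\xi+1/R)+o(1)$.
\end{claim}

\begin{proof}
On a hidden cell that contains $n'$ elements of $X$, set $\phi:=n'/(qR)$. Let $\cK$ index the public intervals from which $X$ misses at most $\sqrt q$ elements. The selection $(\phi,\cK)$ has size at most $t+o(1)$. We compare the covered weight with its value.

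\emph{Point topics.} Let $d$ be the number of active elements of $X$ in the cell of $s$, so that $\E d=R\phi(s)$. In a test that is not bad, these elements show at most $d$ colors, each within a single slot. Each color contributes to $S$ independently with probability $1/R$. By Jensen's inequality, $X\cap S$ contains a hidden element with probability at most
\[
\xi+1-\E(1-1/R)^d\le\xi+1-(1-1/R)^{R\phi(s)}\le\xi+1-e^{-\phi(s)}+O(1/R).
\]
Such an element is necessary for covering $S$. If $s\notin\Omega(\cK)$, more than $\sqrt q$ of them are necessary. Since $\E d\le TR^2$, this has probability $o(1)$ by Markov's inequality.

\emph{Bulk topics.} Let $d_\sigma$ be the number of active elements of $X$ with color $\sigma$. Let $Z:=\sum_\sigma d_\sigma\zeta_\sigma$, where the $\zeta_\sigma$ are fresh independent Bernoulli variables with mean $1/R$. Then $\E Z=R\int\phi$, and the law of $Z$ does not depend on $\theta$. In a test that is not bad, the elements of color $\sigma$ lie in one slot, which belongs to $\omega_\sigma$ with probability $1/R$ or $0$. So, given such a test, $Z$ stochastically dominates $|X\cap S|$. By the concavity of $\Psi$, the covered bulk weight is at most
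\[
W\xi+\int\psi(\theta)\Pr[Z\ge R\theta]\,d\theta=W\xi+\E\Psi(Z/R)\le W\xi+\Psi\Big(\int\phi\Big).\qedhere
\]
\end{proof}

The first few positions need a bound without additive error.

\begin{claim}\label{cl:early}
$C(Qt)=O(\sqrt t)$ for $t\le T$.
\end{claim}

\begin{proof}
Given the topic, a hidden element lies in $S$ with probability at most $1/(qR)$. For a point topic it must also be in the topic's cell, and each cell has weight at most $\|w\|_\infty/R$. So the covered point weight is at most $\|w\|_\infty t$. For a bulk topic, $\E|X\cap S|\le Rt$. By Markov's inequality it is covered with probability at most $\min\{1,t/\theta\}\le\sqrt{t/\theta}$, and we integrate over $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $L:=\ln Q$. In the NO case, every ranking satisfies
\[
\Theta_0-\E f(t_\pi(S))=\int_1^\infty\frac{C^*(z)-C(z)}{(z+1)\ln^2(z+1)}\,dz.
\]
The range $z\ge QT$ contributes a nonnegative amount. By Claim~\ref{cl:early}, the range $z\le\sqrt Q$ contributes at least $-O(Q^{-1/4})$, and the range $\sqrt Q\le z\le Qt_0$ at least $-O(\sqrt{t_0})/L^2$. On the remaining range substitute $z=Qt$, so that the measure becomes $(1+o(1))L^{-2}\,dt/t$. Apply Claims~\ref{cl:yes} and~\ref{cl:no}. Since $\No$ is monotone and bounded, the shift by $o(1)$ changes the integral by $o(1)$. We obtain
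\begin{multline*}
L^2\big(\Theta_0-\E f(t_\pi(S))\big)\ge\frac1W\int_{t_0}^T\big(\Yes(t)-\No(t)\big)\frac{dt}t\\
-O(\sqrt{t_0})-O\Big(\xi+\frac{\log R}R\Big)\ln\frac T{t_0}-o(1).
\end{multline*}
Fix $c'\in(c,\gap)$. Choosing $t_0$, then $R$, then $\Lambda$, and then $\nu$, we make the right side exceed $c'$ for large $N$. Also $\Theta_0\le f(q)=(1+o(1))/L$ and $L=(\gamma+o(1))\ln N$. So the NO value falls below $\Theta_0$ by a fraction at least $(c'-o(1))/(\gamma\ln N)$.

It remains to turn the distribution of $S$ into a collection. It has $N^{O(1)}$ outcomes, since a topic matters only through its cell or through $\lceil R\theta\rceil$. Round the probabilities to multiples of $1/m$, for some $m=N^{O(1)}$, within total variation distance $1/N$. Repeat each set accordingly. This changes the normalized value of any ranking by $O(1/N)=o(1/L^2)$. Delete the sets with $|S|<k_S$, which no ranking covers and which do not occur in the YES case. Finally, take $\Theta:=m(\Theta_0-O(1/N))$.
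\end{proof}

\begin{corollary}\label{cor:time}
Let $\beta>1$, and suppose some layout has $\gap>\ln\beta$. Then a PTAS with running time $2^{2^{O(1/\eps)}}(nm)^{O(\beta^{1/\eps})}$ on the instances of Lemma~\ref{lem:reduction} refutes Almost ETH.
\end{corollary}

\begin{proof}
Pick $c\in(\ln\beta,\gap)$. Running the PTAS with $\eps:=c/(\gamma\ln N)$ decides satisfiability. Since $\beta^{1/\eps}=N^{\gamma(\ln\beta)/c}$, the total time is
\[
2^{N^{O(\gamma)}}\cdot2^{N^{1-\gamma(1-(\ln\beta)/c)+o(1)}}.
\]
The constant in $O(\gamma)$ does not depend on $\gamma$. For small $\gamma$ the time is therefore $2^{N^{1-\Omega(1)}}$.
\end{proof}

\subsection{Unit Requirements}

In both of our layouts the public intervals lie in $[1,T]$, and $w(s)=1/s$ for $s\ge1$ and $w(s)=0$ for $s<1$. Let $\Omega_i$ be the set of points with prerequisite $I_i$. Define
\[
F(t):=\frac1t\int_{\Omega\cap[1,t]}\ln\frac ts\,ds,\qquad
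\Pi_i(t):=\int_{\Omega_i\cap[0,t]}\Big(\frac ts-1-\ln\frac ts\Big)ds.
\]
Each $\Pi_i$ is nonnegative and non-decreasing. It measures the penalty for skipping $I_i$.

\begin{lemma}\label{lem:points}
Let $1\le t\le T$, let $(\phi,\cK)$ have size at most $t$, and put $D:=\sum_{i\notin\cK}|I_i\cap[0,t]|$. Then $\int\phi\le h(t)+D$. The point-topic term of $\Yes(t)$ exceeds that of the selection by at least
\[
F(t)-\frac{1+D}t+\frac1t\sum_{i\notin\cK}\Pi_i(t).
\]
Moreover, $\int_1^TF(t)\,dt/t\ge\int w-2$.
\end{lemma}

\begin{proof}
The first statement holds because $\int\phi\le t-\sum_{i\in\cK}|I_i\cap[0,t]|=h(t)+D$.

We compare the uncovered weights. The planted ranking leaves density $1/s$ for $s>t$, and nothing for $s\le t$. The selection leaves $e^{-\phi(s)}/s$ on $\Omega(\cK)$, and $1/s$ elsewhere. For $s>t$ this is at least $\frac1s-\frac{\phi(s)}t$. For $1\le s\le t$, minimizing over the value of $\phi(s)$ shows
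\[
\frac{e^{-\phi(s)}}s\ge\frac1t\Big(1+\ln\frac ts\Big)-\frac{\phi(s)}t,
\qquad\text{while}\qquad
\frac1s=\frac1t\Big(1+\ln\frac ts\Big)+\frac1t\Big(\frac ts-1-\ln\frac ts\Big).
\]
Integrate over $s$, using $|\Omega\cap[1,t]|=h(t)-1$ and $\int\phi\le h(t)+D$. This gives the second statement. Finally,
\[
\int_1^TF(t)\frac{dt}t=\int_{\Omega\cap[1,T]}\Big(\frac1s-\frac{1+\ln(T/s)}T\Big)ds\ge\int w-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-unit}]
Take no public intervals and $\psi=0$, so that $W=\ln T$. Lemma~\ref{lem:points} gives $\Yes(t)-\No(t)\ge F(t)-1/t$ for $t\ge1$, and $\No(t)\le t$ for $t\le1$. Hence $\gap\ge1-4/\ln T$. Part (a) follows from Corollary~\ref{cor:time} by taking $T$ large.

For part (b), fix $T$ so that $\gap>0$, and use Lemma~\ref{lem:reduction} with $\eps:=c/(\gamma\ln N)$. Then $2^{o(1/\eps)}=N^{o(1)}$, so 3SAT is solved in time $2^{N^{1-\gamma+o(1)}}$. This holds for every $\gamma<1$.
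\end{proof}

\subsection{General Requirements}

We now build a layout with $\gap>1$. Without public intervals, both kinds of topics below would give a gap tending to $1$. The bulk topics, however, lag behind the planted ranking by an amount $G(h(t))$ that oscillates. We stop the hidden clock with a short public interval whenever this lag is largest. The point topics that follow make it unprofitable to skip the interval. For intervals of relative length $\eta$, we gain $\Omega(\eta)$ and lose only $O(\eta^{4/3})$ per scale.

\begin{proof}[Proof of Theorem~\ref{thm:lb-general}]
By Corollary~\ref{cor:time}, it suffices to exhibit a layout with $\gap>1$. Let $\eta\le10^{-4}$ be a small positive rational and let $M$ be a large integer. In this proof $O(\cdot)$ hides absolute constants.

\emph{Public intervals.} Set $T:=(1+\eta)2^M$ and
\[
I_0:=[1,1+2\eta],\qquad I_i:=[(1+\eta)2^i,(1+2\eta)2^i]\quad(1\le i<M).
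\]
On $I_i$ we have $h(t)=2^i$. On $\Omega_i$ we have $h(t)=t-\eta2^{i+1}$, which runs from $2^i$ to $2^{i+1}$. In particular, $h(T)=2^M$ and $t\le(1+2\eta)h(t)$ throughout.

\emph{Bulk topics.} Let $\psi_0(\theta):=2^{-i}$ for $2^{i-1}e<\theta\le2^ie$, where $i\in\mathbb Z$. Note that $\psi_0(\theta)\le e/\theta$. Define
\[
G(\theta):=\theta\int_\theta^\infty\psi_0(x)\frac{dx}x.
\]
Then $G(2\theta)=G(\theta)$, and $G(\theta)=\theta\ln(2e/\theta)$ on $[e/2,e]$. So $G\le2$, with equality at the powers of two. Since $G(\theta)/\theta=\psi_0(\theta)+G'(\theta)$ almost everywhere, we have $\int_1^2G(\theta)\,d\theta/\theta=\int_1^2\psi_0=e/2$. Thus
\[
\Delta:=\int_1^2\big(2-G(\theta)\big)\frac{d\theta}\theta=2\ln2-\frac e2>0.
\]
Let $\psi:=\min\{2,\psi_0\}$ on $(0,2^M]$ and $\psi:=0$ beyond. Then $W=\int w+Me/2+2=O(M)$.

\emph{A bound at each time.} Let $1\le t\le T$ and $h:=h(t)$. The bulk term of $\Yes(t)$ equals $\Psi(h)+G(h)-2h/2^M$. By Lemma~\ref{lem:points}, the bulk term of a selection of size at most $t$ is at most
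\[
\Psi(h+D)\le\Psi(h)+eD/h\le\Psi(h)+3D/t.
\]
Adding the point topics and taking the worst choice of $\cK$, we get
\begin{equation}\label{eq:snapshot}
\Yes(t)-\No(t)\ge F(t)+G(h(t))-\frac1t-\frac{2t}{2^M}-\sum_{i=0}^{M-1}\frac{\big(4|I_i\cap[0,t]|-\Pi_i(t)\big)_+}t.
\end{equation}
We integrate this against $dt/t$ over $[1,T]$. The first term gives at least $\int w-2$. The third and fourth give $-O(1)$.

\emph{The gain.} The function $2-G(h(t))$ vanishes on the public intervals. Therefore
\[
\int_1^T\big(2-G(h(t))\big)\frac{dt}t=\sum_{i=0}^{M-1}\int_{2^i}^{2^{i+1}}\frac{2-G(\theta)}{\theta+\eta2^{i+1}}\,d\theta\le\frac{M\Delta}{1+\eta}.
\]
As $\ln T\ge M\ln2$, it follows that
\[
\int_1^TG(h(t))\frac{dt}t\ge M\Big(\frac e2+\frac{\eta\Delta}{1+\eta}\Big).
\]

\emph{The loss.} The $i$-th summand in~\eqref{eq:snapshot} vanishes for $t\le2^i$. It is always at most $8\eta$, because $4|I_i|\le8\eta2^i$. Let $s_i:=(1+2\eta)2^i$, $x:=6\eta^{1/3}\le\frac12$ and $t':=(1+x)s_i$. Then $(s_i,t']\subseteq\Omega_i$. Using $v-\ln(1+v)\ge v^2/3$ for $0\le v\le\frac12$, we find
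\[
\Pi_i(t')\ge\int_{s_i}^{t'}\frac{(t'-s)^2}{3t'^2}\,ds=\frac{x^3s_i}{9(1+x)^2}\ge8\eta2^i.
\]
So the summand also vanishes for $t\ge t'$. Its integral is thus at most $8\eta\ln(t'/2^i)=O(\eta^{4/3})$.

Finally, $\No(t)\le3t$, so the range $t\le1$ costs $O(1)$. Altogether,
\[
W\cdot\gap\ge W+M\Big(\frac{\eta\Delta}{1+\eta}-O(\eta^{4/3})\Big)-O(1).
\]
Choose $\eta$ so that the term in parentheses is positive, and then take $M$ large. This gives $\gap>1$, and any $\beta_0\in(e,e^{\gap})$ proves the theorem.
\end{proof}

\section{Conclusion}

We gave a deterministic PTAS for DCG whose exponent $2^{\Theta(1/\eps)}$ is optimal unless NP has subexponential-time algorithms. Under Almost ETH, the best base $\beta$ in a running time of $n^{\beta^{1/\eps}}(nm)^{O(1)}$ is exactly $e$ for unit requirements. For general requirements it is strictly larger than $e$ and at most $3.84$, and its exact value remains open. It would also be interesting to know whether a construction like that of Theorem~\ref{thm:lb-general} can separate generalized min-sum set cover from min-sum set cover.

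\end{document}
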